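\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{point}[thm]{}

\newcommand{\PM}{PM_p}
\newcommand{\TIM}{\mathrm{TIM}}
\newcommand{\WAP}{\mathrm{WAP}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\arens}{\mathbin{\square}}
\DeclareMathOperator{\supp}{supp}

\title{Counting topological invariant means on $PM_p(G)$ with martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1995, Hu proved that the von Neumann algebra of a nondiscrete locally compact group $G$ carries $2^{2^{\chi}}$ topological invariant means, where $\chi$ is the least cardinality of a neighborhood basis at the identity. For the algebra $PM_p(G)$ of $p$-pseudomeasures with $p\neq2$, the lower bound $2^{\cfrak}$ has been available, and it is sharp for metrizable groups. We show that Hu's formula holds for every nondiscrete $G$ and every $1<p<\infty$. Orthogonal projections are replaced by differences of convolution operators, whose sums are controlled by Burkholder's martingale inequality.

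The same construction embeds $\ell_\infty(\chi)$ in $PM_p(G)/\WAP(A_p(G))$. It follows that $A_p(G)$ is extremely non-Arens regular whenever $G$ is nondiscrete and covered by $2^\chi$ compact sets. We also count means on the duals of quotients of $A_p(G)$.
\end{abstract}

\maketitle

\section*{History}

\begin{point}
Let $G$ be a locally compact Hausdorff group and $1<p<\infty$. The Fig\`a-Talamanca--Herz algebra $A_p(G)$ is a Banach algebra of functions on $G$, and its dual $\PM(G)$ is an algebra of convolution operators on $L_p(G)$. When $p=2$, these are the Fourier algebra $A(G)$ and the group von Neumann algebra $VN(G)$. A \emph{topological invariant mean} on $\PM(G)$ is a functional $m$ such that
\[
\|m\|=m(I)=1\quad\text{and}\quad m(u\cdot T)=u(e)\,m(T)\qquad\big(u\in A_p(G),\ T\in \PM(G)\big).
\]
Write $\TIM_p(G)$ for the set of these means. It is never empty, and the problem is to find its cardinality.

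Two cardinals will appear. The first, $\chi(G)$, is the least size of a neighborhood basis at $e$. The second, $\kappa(G)$, is the least number of compact sets needed to cover $G$.
\end{point}

\begin{point}
For $p=2$ the answer is known. Renaud \cite{Renaud} showed that the mean is unique when $G$ is discrete. Chou \cite{Chou} found $2^{\cfrak}$ means when $G$ is nondiscrete and metrizable. Hu \cite{Hu95} then proved
\[
\#(\TIM_2(G))=2^{2^{\chi(G)}}
\]
for every nondiscrete $G$. Hopfensperger \cite{Hop} gave a proof of this formula which uses a descending chain of compact subgroups to build an orthogonal net converging to invariance, and then takes limits along ultrafilters. Such nets were also constructed by Filali and Galindo \cite{FG-orth}.

For $p\neq2$, Granirer \cite{Gr-TIM} obtained the lower bound $2^{\cfrak}$ for $\PM(G)$ and for the duals of certain quotients of $A_p(G)$, under countability assumptions. A sequence has at most $2^{\cfrak}$ accumulation points, so sequential methods cannot go further. The proofs for $p=2$ use orthogonal projections in $VN(G)$, and the fact that any family of them has a supremum. As far as we know, whether Hu's formula holds for $p\ne2$ has remained open for non-metrizable groups.
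\end{point}

\begin{point}\label{history-enar}
A related problem concerns the space $\WAP(A)$ of weakly almost periodic functionals on a Banach algebra $A$. Arens regularity of $A$ means $\WAP(A)=A^*$. Granirer \cite{Gr-Day} calls $A$ \emph{extremely non-Arens regular} if some closed subspace of $A^*/\WAP(A)$ has $A^*$ as a continuous linear image.

Hu \cite{Hu97} proved that $A(G)$ has this property when $G$ is nondiscrete and $\kappa(G)\le\chi(G)$. Filali and Galindo \cite{FG-orth} embedded $\ell_\infty(\chi(G))$ isometrically in $VN(G)/\WAP(A(G))$. For general $p$ and nondiscrete $G$, Forrest \cite{Forrest} showed that $A_p(G)$ is not Arens regular, and Filali and Galindo \cite{FG-enar} showed that it is extremely non-Arens regular when $G$ is also second countable.
\end{point}

\begin{point}
Theorem~\ref{main} settles the counting problem for all $G$ and $p$. Theorem~\ref{wap} embeds $\ell_\infty(\chi(G))$ in $\PM(G)/\WAP(A_p(G))$, and Corollary~\ref{enar} deduces extreme non-Arens regularity when $\kappa(G)\le2^{\chi(G)}$. We do not settle extreme non-Arens regularity when $\kappa(G)>2^{\chi(G)}$. Theorem~\ref{quot} treats quotients of $A_p(G)$.

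The chain of compact subgroups in Lemma~\ref{uncountable}, and the use of ultrafilter limits, follow \cite{Hop}; compare \cite{Hu95, FG-orth}. The step which frees the argument from $p=2$ is Proposition~\ref{martingale}. Its method, realizing products of Markov operators by martingales and then applying Burkholder's inequality, goes back to Rota \cite{Rota} and Stein \cite{Stein}.
\end{point}

\section*{Background on $A_p(G)$}

\begin{point}
Fix $1<p<\infty$ and let $q$ be the conjugate exponent. The left Haar measure of $E\subset G$ is $|E|$. We use the bilinear pairing $\langle f,g\rangle=\int fg$ and the left translations $\lambda(x)f(y)=f(x^{-1}y)$. For $f\in L_p(G)$ and $g\in L_q(G)$, put
\[
u_{f,g}(x)=\langle\lambda(x)f,g\rangle .
\]
Then $A_p(G)$ consists of the functions $u=\sum_n u_{f_n,g_n}$ with $\sum_n\|f_n\|_p\|g_n\|_q<\infty$, and $\|u\|$ is the infimum of these sums.

The space $\PM(G)$ is the $w^*$-closed span of $\lambda(G)$ in the bounded operators on $L_p(G)$. It is isometrically the dual of $A_p(G)$, via $\langle T,u_{f,g}\rangle=\langle Tf,g\rangle$. The identity operator $I$ is evaluation at $e$. A finite Radon measure $\nu$ gives an element $\lambda(\nu)\in\PM(G)$, with $\lambda(\nu)f=\nu*f$ and $\langle\lambda(\nu),u\rangle=\int u\,d\nu$. The module action is $\langle u\cdot T,v\rangle=\langle T,uv\rangle$.
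\end{point}

\begin{prop}[Herz \cite{Herz71, Herz73}]\label{herz}
\leavevmode
\begin{enumerate}
\item $A_p(G)$ is a Banach algebra under pointwise operations. It contains a function equal to $1$ on a neighborhood of $e$.
\item If $u\in A_p(G)$ and $u(e)=0$, then $u$ is a norm limit of elements of $A_p(G)$ that vanish on neighborhoods of $e$.
\item If $N$ is a closed subgroup of $G$, restriction $r:A_p(G)\to A_p(N)$ is onto, and the norm of $A_p(N)$ is the quotient norm.
\end{enumerate}
\end{prop}

\begin{point}
For a compact set $W\subset G$ of positive measure, define
\[
u_W(x)=\frac{|xW\cap W|}{|W|}=\frac{\langle\lambda(x)\one_W,\one_W\rangle}{|W|}.
\]
Since $\|\one_W\|_p\|\one_W\|_q=|W|$, we have $\|u_W\|=u_W(e)=1$ in $A_p(G)$, whatever the value of $p$. Also $u_W$ is continuous, takes values in $[0,1]$, and vanishes off $WW^{-1}$.

A net $\{u_i\}\subset A_p(G)$ with $\|u_i\|=u_i(e)=1$ is a \emph{TI-net} if $\|vu_i-v(e)u_i\|\to0$ for all $v\in A_p(G)$. Every $w^*$-accumulation point of a TI-net in $\PM(G)^*$ belongs to $\TIM_p(G)$. The next lemma is standard; for $p=2$ see \cite{Renaud}.
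\end{point}

\begin{lem}\label{TI}
If $W_iW_i^{-1}$ is eventually contained in each neighborhood of $e$, then $\{u_{W_i}\}$ is a TI-net.
\end{lem}
\begin{proof}
Fix $v\in A_p(G)$ and $\epsilon>0$. By Proposition~\ref{herz}, there are $w,v'\in A_p(G)$, equal to $1$ and $0$ respectively near $e$, such that $\|v-v(e)w-v'\|<\epsilon$. Eventually $wu_{W_i}=u_{W_i}$ and $v'u_{W_i}=0$. From then on,
\[
\|vu_{W_i}-v(e)u_{W_i}\|=\|(v-v(e)w-v')u_{W_i}\|<\epsilon.\qedhere
\]
\end{proof}

\section*{Upper bounds}

In this section $G$ is nondiscrete, so $\chi=\chi(G)$ is infinite. Fix a $\sigma$-compact open subgroup $H$, and regard $L_p(H)$ as a subspace of $L_p(G)$.

\begin{point}\label{density}
For each $V$ in an open neighborhood basis of cardinality $\chi$, cover $H$ by countably many left translates of $V$. The resulting sets give a base for the topology of $H$. By regularity of Haar measure, $L_p(H)$ and $L_q(H)$ therefore have dense subsets of cardinality at most $\chi$. In particular $\#(L_p(H))\le\chi^{\aleph_0}\le2^\chi$, and there are at most $(2^\chi)^\chi=2^\chi$ bounded operators on $L_p(H)$.
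\end{point}

\begin{lem}\label{upper}
$\#(\TIM_p(G))\le2^{2^\chi}$.
\end{lem}
\begin{proof}
Let $B$ be the closed span in $A_p(G)$ of the functions $u_{f,g}$ with $f\in L_p(H)$ and $g\in L_q(H)$. We first check that $\one_Hv\in B$ for all $v\in A_p(G)$.

For $f,g\in C_c(G)$, let $f_y$ and $g_y$ be their restrictions to the right coset $Hy$. The function $\lambda(x)f_y$ is supported in $xHy$, so
\[
\one_H\,u_{f,g}=\sum_{Hy}u_{f_y,g_y},
\]
a finite sum. Translating $f_y$ and $g_y$ on the right shows that each term lies in $B$. H\"older's inequality gives $\sum_{Hy}\|f_y\|_p\|g_y\|_q\le\|f\|_p\|g\|_q$. The claim follows by density.

Now take $u=u_W$ with $W\subset H$. For every $v\in A_p(G)$ we have $uv=\one_H(uv)\in B$. Hence $u\cdot T$ depends only on the compression of $T$ to $L_p(H)$. By \ref{density}, the set $u\cdot\PM(G)$ has at most $2^\chi$ elements. A mean $m\in\TIM_p(G)$ is determined by its values on this set, because $m(T)=m(u\cdot T)$. So there are at most $\cfrak^{2^\chi}=2^{2^\chi}$ such means.
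\end{proof}

\begin{lem}\label{size}
If $\kappa(G)\le2^\chi$, then $\#(\PM(G))\le2^\chi$. If $\kappa(G)\le\chi$, then $\PM(G)$ embeds isometrically in $\ell_\infty(\chi)$.
\end{lem}
\begin{proof}
A compact set meets only finitely many cosets of $H$, so $[G:H]\le\max(\kappa(G),\aleph_0)$. Suppose $\kappa(G)\le 2^\chi$. Each element of $L_p(G)$ lives on countably many cosets, whence $\#(L_p(G))\le(2^\chi)^{\aleph_0}=2^\chi$. An operator $T\in\PM(G)$ commutes with right translations, so it is determined by its values on a dense subset of $L_p(H)$. This leaves at most $(2^\chi)^\chi=2^\chi$ possibilities for $T$.

If $\kappa(G)\le\chi$, then $L_p(G)$, $L_q(G)$, and hence $A_p(G)$ have dense subsets of cardinality at most $\chi$. Evaluation on a dense subset of the unit ball of $A_p(G)$ gives the embedding.
\end{proof}

\section*{Chains of measures and martingales}

All probability measures on $G$ below are Radon and compactly supported. The image of $\nu$ under inversion is $\check\nu$.

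\begin{defn}\label{chain}
Let $\theta$ be an infinite cardinal. A family $\{\nu_\alpha\}_{\alpha<\theta}$ of probability measures is a \emph{chain} if, whenever $\alpha<\beta$, there is a probability measure $\mu$ with $\nu_\alpha=\mu*\nu_\beta$. Given a chain, put
\[
\tau_\alpha=\check\nu_\alpha*\nu_\alpha,\qquad D_\alpha=\lambda(\tau_{\alpha+1})-\lambda(\tau_\alpha).
\]
Integrating the identity $\langle\lambda(y^{-1}x)f,g\rangle=\langle\lambda(x)f,\lambda(y)g\rangle$ gives
\begin{equation}\label{square}
\langle\lambda(\tau_\alpha)f,g\rangle=\langle\lambda(\nu_\alpha)f,\lambda(\nu_\alpha)g\rangle .
\end{equation}
\end{defn}

\begin{lem}\label{positive}
Let $W$ be compact with $|W|>0$. For any chain, the numbers $\langle D_\alpha,u_W\rangle$ are nonnegative and their sum is at most $1$.
\end{lem}
\begin{proof}
By \eqref{square}, the number $t_\alpha=\langle\lambda(\tau_\alpha),u_W\rangle$ equals $\|\lambda(\nu_\alpha)\one_W\|_2^2/|W|$. Convolution by a probability measure is a contraction on $L_2(G)$. Thus $\alpha\mapsto t_\alpha$ is nondecreasing, with values in $[0,1]$. The numbers in question are the lengths of the non-overlapping intervals $[t_\alpha,t_{\alpha+1}]$.
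\end{proof}

The preceding lemma concerns special elements of $A_p(G)$. To sum the operators $D_\alpha$, we need a bound for all of them. Put $C_p=\max(p,q)-1$.

\begin{prop}[Burkholder \cite{Burk66, Burk88}]\label{burkholder}
Let $M_0,\dots,M_n$ be a complex-valued martingale in $L_p$ of a probability space, and let $c_0,\dots,c_{n-1}$ be complex numbers of modulus at most $1$. Then
\[
\Ex\,\Big|\sum_{k<n}c_k(M_{k+1}-M_k)\Big|^p\le C_p^{\,p}\;\Ex\,|M_n|^p .
\]
\end{prop}

\begin{prop}\label{martingale}
For any chain and any $u\in A_p(G)$,
\[
\sum_{\alpha<\theta}|\langle D_\alpha,u\rangle|\le C_p\|u\|.
\]
\end{prop}
\begin{proof}
It is enough to bound a finite subsum by $C_p\|f\|_p\|g\|_q$ when $u=u_{f,g}$ and $f,g\in C_c(G)$. List the indices in the subsum, together with their successors, as $\alpha_0<\dots<\alpha_n$. Put $P_k=\lambda(\nu_{\alpha_k})$ and $T_k=\lambda(\tau_{\alpha_k})$. Each $D_\alpha$ in the subsum is one of the differences $T_{k+1}-T_k$. So it suffices to prove
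\begin{equation}\label{goal}
\Big|\sum_{k<n}c_k\langle(T_{k+1}-T_k)f,g\rangle\Big|\le C_p\|f\|_p\|g\|_q\qquad\text{whenever }|c_k|\le1 .
\end{equation}

Choose probability measures $\mu_k$ with $\nu_{\alpha_k}=\mu_k*\nu_{\alpha_{k+1}}$, so that $P_k=\lambda(\mu_k)P_{k+1}$. Let $\xi_0,\dots,\xi_{n-1}$ be the coordinates on $G^n$, equipped with the Radon product of the $\mu_k$. For $h\in C_c(G)$, $x\in G$ and $0\le k\le n$, define
\[
M_k^h(x)=(P_kh)\big((\xi_0\xi_1\cdots\xi_{k-1})^{-1}x\big),
\]
where the empty product is $e$. These functions are jointly continuous in $x$ and the $\xi_j$. They are compactly supported when the $\xi_j$ range over the supports of the $\mu_j$, so Fubini's theorem applies throughout.

Integrating $M^h_{k+1}(x)$ over $\xi_k$ replaces $P_{k+1}h$ by $\lambda(\mu_k)P_{k+1}h=P_kh$. Hence, for each fixed $x$, the sequence $M_0^h(x),\dots,M_n^h(x)$ is a martingale for the filtration $\sigma(\xi_0,\dots,\xi_{k-1})$. Left invariance of Haar measure and \eqref{square} give
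\begin{equation}\label{moments}
\int_G\Ex\big[M_k^f(x)M_k^g(x)\big]\,dx=\langle T_kf,g\rangle,
\qquad
\int_G\Ex\,|M_n^h(x)|^s\,dx\le\|h\|_s^s\quad(s=p,q).
\end{equation}
By the martingale property,
\[
\Ex\big[(M_{k+1}^f-M_k^f)\,M_n^g\big]=\Ex\big[M_{k+1}^fM_{k+1}^g\big]-\Ex\big[M_k^fM_k^g\big].
\]
Therefore the sum in \eqref{goal} equals
\[
\int_G\Ex\Big[\Big(\sum_{k<n}c_k\big(M_{k+1}^f(x)-M_k^f(x)\big)\Big)M_n^g(x)\Big]\,dx .
\]
Apply H\"older's inequality on $G\times G^n$, then Proposition~\ref{burkholder} for each $x$, and finally \eqref{moments}. This gives \eqref{goal}.
\end{proof}

\section*{TI-nets adapted to a chain}

In this section $G$ is nondiscrete and $\chi=\chi(G)$. Suppose we are given a neighborhood $K$ of $e$, neighborhoods $\{V_\alpha\}_{\alpha<\chi}$ of $e$, and positive numbers $\{\epsilon_\alpha\}_{\alpha<\chi}$. We will construct a chain $\{\nu_\alpha\}_{\alpha<\chi}$ and compact neighborhoods $W_\alpha$ of $e$ such that
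\begin{equation}\label{adapted}
\supp\tau_\alpha\subset K,\qquad W_\alpha W_\alpha^{-1}\subset V_\alpha,\qquad\langle D_\alpha,u_{W_\alpha}\rangle>1-\epsilon_\alpha\qquad(\alpha<\chi).
\end{equation}
When $\chi$ is countable, $G$ may have no small subgroups, so the two cases use different measures.

\begin{lem}\label{countable}
If $\chi=\aleph_0$, then \eqref{adapted} can be satisfied.
\end{lem}
\begin{proof}
Put $\delta_n=\frac18\min(\epsilon_0,\dots,\epsilon_n)$. We recursively choose compact symmetric neighborhoods $U_n$ of $e$, and write $\varphi_n$ for normalized Haar measure on $U_n$. Begin with $U_0^4\subset K$.

Suppose $U_0,\dots,U_n$ are chosen. The measure $\check\varphi_n*\varphi_n$ is absolutely continuous, and $|\{e\}|=0$. So there is a compact neighborhood $W_n$ of $e$ with
\[
W_nW_n^{-1}\subset V_n\quad\text{and}\quad(\check\varphi_n*\varphi_n)(W_nW_n^{-1})<\epsilon_n/4 .
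\]
Next take $U_{n+1}$ so small that
\begin{enumerate}
\item $U_{n+1}^2\subset U_n$,
\item $u_{W_n}>1-\epsilon_n/4$ on $U_{n+1}^2$, and
\item $\|\varphi_k*\dots*\varphi_n*\varphi_{n+1}-\varphi_k*\dots*\varphi_n\|\le2^{-n-1}\delta_n$ for every $k\le n$.
\end{enumerate}
Condition (3) can be met because normalized Haar measures on shrinking symmetric neighborhoods form an approximate identity for $L_1(G)$.

By (3), the products $\varphi_k*\dots*\varphi_n$ converge in norm as $n\to\infty$. Their limit $\nu_k$ is a probability measure with $\|\nu_k-\varphi_k\|\le\delta_k$. By (1), it is supported in $U_k^2$, so $\supp\tau_k\subset K$. Since $\nu_k=\varphi_k*\nu_{k+1}$, we have a chain.

For $k=n$ and $k=n+1$ we have $\|\tau_k-\check\varphi_k*\varphi_k\|\le2\delta_k\le\epsilon_n/4$. Using the choice of $W_n$ and condition (2), we get
\[
\int u_{W_n}\,d\tau_n<\epsilon_n/2\quad\text{and}\quad\int u_{W_n}\,d\tau_{n+1}>1-\epsilon_n/2 .
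\]
Subtracting gives the last condition of \eqref{adapted}.
\end{proof}

\begin{point}\label{subgroups}
The uncountable case uses two elementary facts.

First, every neighborhood $U$ of $e$ contains a compact subgroup which is the intersection of countably many neighborhoods of $e$. Indeed, take compact symmetric neighborhoods with $U_0\subset U$ and $U_{j+1}^2\subset U_j$, and form $\bigcap_jU_j$.

Second, if $\chi$ is uncountable, an intersection of fewer than $\chi$ neighborhoods of $e$ is infinite. Otherwise, after adding one more neighborhood and shrinking the others, $\{e\}$ would be the intersection of fewer than $\chi$ compact neighborhoods. By compactness, their finite intersections would form a neighborhood basis of cardinality less than $\chi$.
\end{point}

\begin{lem}\label{uncountable}
If $\chi>\aleph_0$, then \eqref{adapted} can be satisfied.
\end{lem}
\begin{proof}
We construct a descending family $\{H_\alpha\}_{\alpha<\chi}$ of compact subgroups, where $H_\alpha$ is the intersection of at most $\max(\#(\alpha),\aleph_0)$ neighborhoods of $e$. Let $\nu_\alpha$ be the normalized Haar measure of $H_\alpha$. Then $\tau_\alpha=\nu_\alpha$, and $\nu_\alpha=\nu_\alpha*\nu_\beta$ for $\alpha<\beta$, so these measures will form a chain.

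Choose $H_0\subset K$ by \ref{subgroups}. At a limit ordinal, take the intersection of the earlier subgroups.

Suppose $H_\alpha$ is given. It is infinite by \ref{subgroups}, so $\nu_\alpha(\{e\})=0$. Hence there is a compact symmetric neighborhood $U$ of $e$ with $U^4\subset V_\alpha$ and $\nu_\alpha(U^4)<\epsilon_\alpha$. Let $L\subset U$ be a compact subgroup as in \ref{subgroups}, and put
\[
H_{\alpha+1}=H_\alpha\cap L,\qquad W_\alpha=H_{\alpha+1}U .
\]
Then $W_\alpha W_\alpha^{-1}\subset U^4\subset V_\alpha$. Since $hW_\alpha=W_\alpha$ for $h\in H_{\alpha+1}$, the function $u_{W_\alpha}$ equals $1$ on $H_{\alpha+1}$. Consequently
\[
\langle D_\alpha,u_{W_\alpha}\rangle=1-\int u_{W_\alpha}\,d\nu_\alpha\ge1-\nu_\alpha(U^4)>1-\epsilon_\alpha.\qedhere
\]
\end{proof}

\section*{The number of means}

\begin{prop}\label{biorthogonal}
Let $G$ be nondiscrete, let $\chi=\chi(G)$, and let $K$ be a neighborhood of $e$. There are a linear map $\Psi:\ell_\infty(\chi)\to\PM(G)$ and means $\{m_\xi\}_{\xi<\chi}\subset\TIM_p(G)$ such that
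\begin{enumerate}
\item $\|\Psi\|\le C_p$,
\item $m_\xi(\Psi c)=c(\xi)$ for all $c\in\ell_\infty(\chi)$ and $\xi<\chi$, and
\item $\langle\Psi c,u\rangle=0$ whenever $u\in A_p(G)$ vanishes on $K$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal U$ be a neighborhood basis at $e$ of cardinality $\chi$. Fix a bijection
\[
\chi\to\chi\times\mathcal U\times\{1,2,\dots\},\qquad\alpha\mapsto(\xi_\alpha,V_\alpha,n_\alpha),
\]
and put $\epsilon_\alpha=1/n_\alpha$. By Lemma~\ref{countable} or Lemma~\ref{uncountable}, choose a chain and sets $W_\alpha$ satisfying \eqref{adapted}. Define
\[
\langle\Psi c,u\rangle=\sum_{\alpha<\chi}c(\xi_\alpha)\langle D_\alpha,u\rangle\qquad\big(u\in A_p(G)\big).
\]
Proposition~\ref{martingale} shows that the series converges absolutely, and that $\Psi c$ is an element of $A_p(G)^*=\PM(G)$ of norm at most $C_p\|c\|_\infty$. This is (1). Property (3) holds because every $\tau_\alpha$ is supported in $K$.

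By Lemma~\ref{positive} and \eqref{adapted}, the numbers $\langle D_\beta,u_{W_\alpha}\rangle$ are nonnegative, their sum over $\beta$ is at most $1$, and the one with $\beta=\alpha$ exceeds $1-\epsilon_\alpha$. Therefore
\begin{equation}\label{almost}
|\langle\Psi c,u_{W_\alpha}\rangle-c(\xi_\alpha)|\le2\epsilon_\alpha\|c\|_\infty .
\end{equation}

Fix $\xi<\chi$. The indices $\alpha$ with $\xi_\alpha=\xi$ correspond to the pairs $(V,n)$. Direct them by decreasing $V$ and increasing $n$. By Lemma~\ref{TI}, the corresponding functions $u_{W_\alpha}$ form a TI-net. Let $m_\xi$ be a $w^*$-accumulation point of this net. Then $m_\xi\in\TIM_p(G)$, and (2) follows from \eqref{almost}.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a locally compact group and $1<p<\infty$. If $G$ is discrete, then $\PM(G)$ has exactly one topological invariant mean. Otherwise
\[
\#(\TIM_p(G))=2^{2^{\chi(G)}}.
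\]
\end{thm}
\begin{proof}
If $G$ is discrete, then $u=\one_{\{e\}}$ lies in $A_p(G)$, and $u\cdot T=\langle T,u\rangle I$. So $T\mapsto\langle T,u\rangle$ is the only topological invariant mean.

Suppose $G$ is nondiscrete, and take $\Psi$ and $\{m_\xi\}$ from Proposition~\ref{biorthogonal}. The set $\TIM_p(G)$ is $w^*$-compact. Thus, for each ultrafilter $\omega$ on $\chi$, it contains
\[
m_\omega=\lim_{\xi\to\omega}m_\xi .
\]
For $E\subset\chi$, the number $m_\omega(\Psi\one_E)$ is $1$ if $E\in\omega$ and $0$ otherwise. Hence $\omega\mapsto m_\omega$ is one-to-one. By Posp\'{\i}\v{s}il's theorem \cite[Theorem 7.6]{Jech}, there are $2^{2^\chi}$ ultrafilters on $\chi$. Lemma~\ref{upper} supplies the matching upper bound.
\end{proof}

\section*{Extreme non-Arens regularity}

\begin{point}\label{arens}
Let $A$ be a commutative Banach algebra. The first Arens product on $A^{**}$ is the iterated $w^*$-limit $n\arens m=\lim_{a\to n}\lim_{b\to m}ab$, with $a,b\in A$. Since $A$ is commutative, the second Arens product of $n$ and $m$ is $m\arens n$. By \cite{Pym}, a functional $T\in A^*$ is weakly almost periodic precisely when the two products agree on $T$.

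Let $\phi$ be a character of $A$. Call $m\in A^{**}$ \emph{$\phi$-invariant} if $m(a\cdot T)=\phi(a)m(T)$ for all $a\in A$ and $T\in A^*$. For such $m$,
\begin{equation}\label{absorb}
n\arens m=n(\phi)\,m\qquad(n\in A^{**}).
\end{equation}
If $m$ and $n$ are both $\phi$-invariant and $m(\phi)=n(\phi)=1$, then $n\arens m=m$ and $m\arens n=n$. It follows that $m$ and $n$ agree on $\WAP(A)$.
\end{point}

\begin{lem}\label{distance}
Let $A$ and $\phi$ be as in \ref{arens}, and let $\theta$ be an infinite cardinal. Suppose $\Psi:\ell_\infty(\theta)\to A^*$ is bounded and linear. Suppose also that $\{m_\xi\}_{\xi<\theta}$ are $\phi$-invariant functionals with $\|m_\xi\|=m_\xi(\phi)=1$ and $m_\xi(\Psi c)=c(\xi)$. Then there is a linear map $\Theta:\ell_\infty(\theta)\to A^*/\WAP(A)$ with
\[
\|c\|_\infty\le\|\Theta c\|\le\|\Psi\|\,\|c\|_\infty .
\]
\end{lem}
\begin{proof}
Relabel the index set of $\Psi$ and of the $m_\xi$ as $\theta\times\{+,-\}$. For $c\in\ell_\infty(\theta)$ put $\tilde c(\xi,\pm)=\pm c(\xi)$, and let $\Theta c$ be the class of $\Psi\tilde c$. The upper estimate is clear. If $S\in\WAP(A)$, then \ref{arens} gives
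\[
2|c(\xi)|=\big|(m_{(\xi,+)}-m_{(\xi,-)})(\Psi\tilde c-S)\big|\le2\|\Psi\tilde c-S\|,
\]
which proves the lower estimate.
\end{proof}

\begin{thm}\label{wap}
Let $G$ be nondiscrete and $1<p<\infty$. There is a linear map $\Theta$ from $\ell_\infty(\chi(G))$ into $\PM(G)/\WAP(A_p(G))$ such that $\|c\|_\infty\le\|\Theta c\|\le C_p\|c\|_\infty$.
\end{thm}
\begin{proof}
Combine Proposition~\ref{biorthogonal} with Lemma~\ref{distance}, taking $\phi$ to be evaluation at $e$.
\end{proof}

Since $C_2=1$, this recovers the isometric embedding of \cite{FG-orth} when $p=2$.

\begin{cor}\label{enar}
Let $G$ be nondiscrete and $1<p<\infty$. If $\kappa(G)\le2^{\chi(G)}$, then $A_p(G)$ is extremely non-Arens regular in the sense of \ref{history-enar}. If $\kappa(G)\le\chi(G)$, then $\PM(G)/\WAP(A_p(G))$ even contains an isomorphic copy of $\PM(G)$.
\end{cor}
\begin{proof}
Write $\chi=\chi(G)$. The second assertion follows from Theorem~\ref{wap} and Lemma~\ref{size}.

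For the first, take an independent family $\{E_i\}_{i<2^\chi}$ of subsets of $\chi$ \cite[Lemma 7.7]{Jech}, and put $c_i=2\one_{E_i}-1$. Any finitely many $c_i$ realize all choices of signs. Hence finite linear combinations satisfy
\[
\tfrac12\sum_i|a_i|\le\Big\|\sum_ia_ic_i\Big\|_\infty\le\sum_i|a_i| .
\]
So $\ell_\infty(\chi)$ contains a closed subspace isomorphic to $\ell_1(2^\chi)$. By Theorem~\ref{wap}, so does $\PM(G)/\WAP(A_p(G))$. By Lemma~\ref{size}, $\PM(G)$ has at most $2^\chi$ elements. Sending the unit vectors of $\ell_1(2^\chi)$ onto the unit ball of $\PM(G)$ defines the required surjection.
\end{proof}

In particular, $A_p(G)$ is extremely non-Arens regular for every nondiscrete $\sigma$-compact group, and for every nondiscrete locally compact group of cardinality $\cfrak$.

\begin{cor}
If $G$ is nondiscrete, the Jacobson radical of $(A_p(G)^{**},\arens)$ has dimension at least $2^{2^{\chi(G)}}$.
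\end{cor}
\begin{proof}
Let $\phi$ be evaluation at $e$, and let $Z$ be the space of $\phi$-invariant functionals that vanish at $I$. By \eqref{absorb}, $Z$ is a left ideal with $Z\arens Z=0$, so it lies in the radical. Fix an ultrafilter $\omega_0$ on $\chi(G)$. In the notation of Theorem~\ref{main}, $Z$ contains $m_\omega-m_{\omega_0}$ for each $\omega\ne\omega_0$. These differences are linearly independent, because the functionals $m_\omega\circ\Psi$ are distinct characters of $\ell_\infty(\chi(G))$.
\end{proof}

\section*{Quotients of $A_p(G)$}

\begin{point}
Let $P\subset\PM(G)$ be a closed $A_p(G)$-submodule containing $\lambda(x)$. Following \cite{Gr-TIM}, let $\TIM(P,x)$ be the set of $m\in P^*$ such that
\[
\|m\|=m(\lambda(x))=1\quad\text{and}\quad m(u\cdot T)=u(x)m(T)\qquad\big(u\in A_p(G),\ T\in P\big).
\]
The main example is $P=J^\perp=(A_p(G)/J)^*$, where $J$ is a closed ideal and $x$ belongs to its zero set $Z(J)$.
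\end{point}

\begin{lem}\label{extend}
Every $n\in\TIM(P,e)$ extends to an element of $\TIM_p(G)$.
\end{lem}
\begin{proof}
Let $\tilde n$ be a norm-one extension of $n$ to $\PM(G)$, and let $\{u_i\}$ be a TI-net. The functionals $T\mapsto\tilde n(u_i\cdot T)$ have norm at most $1$ and agree with $n$ on $P$. The same holds for a $w^*$-accumulation point $m$ of these functionals. Finally, $m$ is invariant because
\[
\big|\tilde n\big(u_i\cdot(v\cdot T)\big)-v(e)\,\tilde n(u_i\cdot T)\big|\le\|vu_i-v(e)u_i\|\,\|T\|\to0.\qedhere
\]
\end{proof}

\begin{thm}\label{quot}
Let $J$ be a closed ideal of $A_p(G)$. Suppose $Z(J)$ contains $x(N\cap V)$, where $x\in G$, $N$ is a nondiscrete closed subgroup, and $V$ is a neighborhood of $e$. Then
\[
2^{2^{\chi(N)}}\le\#(\TIM(J^\perp,x))\le2^{2^{\chi(G)}},
\]
and $J^\perp/\WAP(A_p(G)/J)$ contains an isomorphic copy of $\ell_\infty(\chi(N))$. In particular, if $Z(J)$ has an interior point $x$ and $G$ is nondiscrete, then $\#(\TIM(J^\perp,x))=2^{2^{\chi(G)}}$.
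\end{thm}
\begin{proof}
Left translation is an isometric automorphism of $A_p(G)$, so we may assume $x=e$. The upper bound follows from Lemmas~\ref{extend} and~\ref{upper}.

Let $r:A_p(G)\to A_p(N)$ be restriction. By Proposition~\ref{herz}, $r^*$ is an isometry of $\PM(N)$ onto a closed subspace $P\subset\PM(G)$. It satisfies $r^*I=I$ and $u\cdot r^*S=r^*(r(u)\cdot S)$. Thus $P$ is a submodule, and $r^*$ identifies $\TIM_p(N)$ with $\TIM(P,e)$.

Apply Proposition~\ref{biorthogonal} to the group $N$ with $K=N\cap V$, obtaining $\Psi$ and $\{m_\xi\}_{\xi<\chi(N)}$. Every $u\in J$ vanishes on $K$, so $r^*\Psi$ takes values in $J^\perp$. By Lemma~\ref{extend}, there are $\tilde m_\xi\in\TIM_p(G)$ with $\tilde m_\xi\circ r^*=m_\xi$. Their restrictions to $J^\perp$ belong to $\TIM(J^\perp,e)$, and
\[
\tilde m_\xi(r^*\Psi c)=c(\xi)\qquad\big(c\in\ell_\infty(\chi(N))\big).
\]
Limits of these restrictions along ultrafilters on $\chi(N)$ are distinct, as in Theorem~\ref{main}. This gives the lower bound. Lemma~\ref{distance}, applied to $A_p(G)/J$ and $r^*\Psi$, gives the copy of $\ell_\infty(\chi(N))$. For the last assertion, take $N=G$.
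\end{proof}

\end{document}
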